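\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{Tame sequences of Boolean functions are close to sequences with bounded total influence}
\author{Claude}
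\date{Autonomous unpublished manuscript}
\keywords{Boolean functions, tameness, total influence}
\subjclass[2010]{60K99}

\begin{document}

\begin{abstract}
Jonasson and Steif conjectured that a non-degenerate sequence of transitive Boolean functions with diverging total influence cannot be tame. Forsstr\"om showed that this fails for polynomially small biases, and Long recently proved it for biases of size $n^{-o(1)}$. We prove a structure theorem which holds for every bias and needs neither symmetry nor monotonicity. If a Boolean function changes its value more than $k$ times in unit time with probability $\delta$, then it can be modified on a set of measure $O(\delta)$ so that its total influence becomes at most $2k$. We also find the optimal order in Long's theorem. For $p\le 1/2$, a transitive function which takes different values at times $0$ and $1$ has, outside an event of small probability, changed its value at least of order $\log n/\log(1/p)$ times in between.
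\end{abstract}

\maketitle

\section{Introduction}

A Boolean function can change rarely along a random walk on the hypercube in two senses: on average, or with high probability. In this paper we show that the two notions agree, up to modifying the function on a small set of inputs. This strengthens results of Forsstr\"om~\cite{f2021} and Long~\cite{long} on a conjecture of Jonasson and Steif~\cite{js}.

We begin with the definitions needed to state these results. Given $n\ge1$ and $p\in(0,1)$, let $(X_t)_{t\ge0}$ be the process on $\{0,1\}^n$ in which the bits are resampled independently, at rate one, from $(1-p)\delta_0+p\delta_1$. Unless we say otherwise, $X_0$ has the stationary law $\pi\coloneqq((1-p)\delta_0+p\delta_1)^{\otimes n}$. For a Boolean function $f\colon\{0,1\}^n\to\{0,1\}$, let $C_f(s,t]$ be the number of times that $f(X_\cdot)$ changes its value in $(s,t]$, and put $C_f\coloneqq C_f(0,1]$. When we discuss a sequence $(f_n)$, the index runs over an infinite subset of $\mathbb N$, the function $f_n$ has $n$ input bits, and the bias $p=p_n$ may depend on $n$.

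\begin{definition}
A sequence $(f_n)$ of Boolean functions is \emph{tame} if $(C_{f_n})$ is tight, and \emph{non-degenerate} if $\liminf_{n\to\infty}\Var f_n>0$.
\end{definition}

A \emph{symmetry} of $f$ is a permutation of $[n]\coloneqq\{1,\dots,n\}$ which leaves $f$ unchanged when applied to the input bits. We call $f$ \emph{transitive} if its symmetries act transitively on $[n]$, and \emph{increasing} if it is non-decreasing in each bit. The \emph{influence} $I_i(f)$ is the probability that resampling the $i$th bit of $X_0$ changes the value of $f$, and $f$ is \emph{regular} if all its influences are equal. The \emph{total influence} $I(f)\coloneqq\sum_iI_i(f)$ equals $\E[C_f]$ by \cite[Proposition~1.19]{js}. Finally, we write
\[
d(f,g)\coloneqq P\bigl(f(X_0)\ne g(X_0)\bigr),\qquad b\coloneqq\min(p,1-p),\qquad \kappa\coloneqq\frac{\log n}{\log(1/b)}.
\]

By Markov's inequality, a sequence with bounded total influence is tame. Jonasson and Steif showed that the converse is false in general, and proposed that it holds in the presence of symmetry.

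\begin{conjecture}[Conjecture 1.21 in \cite{js}]\label{conj}
A non-degenerate sequence of transitive Boolean functions with $I(f_n)\to\infty$ is not tame.
\end{conjecture}

In~\cite{f2020}, Forsstr\"om gave counter-examples with polynomially small $p_n$. They are obtained by altering a sequence with bounded total influence on a set of small measure. In \cite[Theorem~1.4]{f2021}, she proved that if $p_n$ is bounded away from zero and one, then no non-degenerate sequence of regular and increasing functions is tame. The strongest result that we know of is due to Long~\cite{long}. It says that no non-degenerate sequence of transitive functions is tame when $\kappa\to\infty$, as conjectured in~\cite{f2020}. Long also removed the monotonicity assumption from the theorem in~\cite{f2021}, and gave a lower bound on the tail of $C_f$. This bound applies when the Fourier levels $1,\dots,m$ carry weight at least $a$, and gives a probability of order at most $a^2/m^2$.

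These results rule out tameness for certain functions and biases. They do not describe the tame sequences that do exist, and they do not determine how large $C_f$ has to be. Our main result applies to every Boolean function and every bias.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge1$, $p\in(0,1)$, $k\ge0$ and $\eps\in(0,1]$. For every $f\colon\{0,1\}^n\to\{0,1\}$ there is $g\colon\{0,1\}^n\to\{0,1\}$ with
\[
d(f,g)\le C\eps^{-4}P(C_f>k)\qquad\text{and}\qquad I(g)\le(1+\eps)\,\E\bigl[C_f\one(C_f\le k)\bigr].
\]
Moreover, $g$ can be chosen so that it has all the symmetries of $f$, and is increasing if $f$ is.
\end{theorem}

Say that $(f_n)$ is \emph{approximable} by a class of sequences if, for each $\eps>0$, the class contains a sequence $(g_n)$ with $\sup_nd(f_n,g_n)\le\eps$. Combining Theorem~\ref{thm:main} with theorems of Friedgut~\cite{friedgut} and of Filmus and Minzer~\cite{fm}, we can describe tameness up to approximation. Positive decision lists are defined in Section~\ref{sec:background}.

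\begin{corollary}\label{cor:structure}
For any $(p_n)$ and $(f_n)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(f_n)$ is approximable by tame sequences.
\item $(f_n)$ is approximable by sequences with bounded total influence.
\end{enumerate}
If $p_n\le1/2$, they are also equivalent to approximability by positive decision lists of bounded width. If $p_n$ is bounded away from zero and one, they are also equivalent to approximability by functions of a bounded number of bits.
\end{corollary}

Theorem~\ref{thm:main} also turns lower bounds on $\E[C_f]$, such as the Kahn--Kalai--Linial theorem~\cite{kkl}, into lower bounds on $C_f$ which hold with positive probability.

\begin{theorem}\label{thm:kkl}
There is an absolute constant $c>0$ such that for all $n\ge2$ and $p\in(0,1)$, if $f$ is either transitive, or regular and increasing, then
\[
P\bigl(C_f>c\kappa\Var f\bigr)\ge c\Var f.
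\]
\end{theorem}

For transitive functions, a further argument shows that a bound of order $\kappa$ holds on almost all of the event that $f$ differs at the two ends of the time interval.

\begin{theorem}\label{thm:whp}
For every $\eps>0$ there is $c>0$ such that for all $n\ge2$, $p\in(0,1)$ and transitive $f$,
\[
P\bigl(f(X_0)\ne f(X_1)\text{ and }C_f\le c\kappa\bigr)\le\eps.
\]
\end{theorem}

\begin{remark}
By Corollary~\ref{cor:structure}, the conclusion of Conjecture~\ref{conj} holds for all $(p_n)$, and without transitivity, if the assumption $I(f_n)\to\infty$ is replaced by the failure of (ii). In this sense, every counter-example to the conjecture arises as those in~\cite{f2020} do.
\end{remark}

\begin{remark}
Theorem~\ref{thm:kkl} contains both \cite[Theorem~1.4]{f2021} and the main theorem of~\cite{long}. The order $\kappa$ in Theorems~\ref{thm:kkl} and~\ref{thm:whp} is optimal for every $p$. In Theorem~\ref{thm:main}, the linear dependence on $P(C_f>k)$ is optimal, and $1+\eps$ cannot be replaced by $1$. Also, one cannot ask that the approximations in (ii) agree with a tame sequence along the whole path. These claims are proved in Section~\ref{sec:examples}. We have not tried to optimise the dependence of the constants on $\eps$.
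\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} is different from the second moment arguments in~\cite{f2021,long}, and does not use hypercontractivity. Several of its tools come from total variation denoising~\cite{rof}. These are the use of one-dimensional proximal maps (see, e.g.,~\cite{bs}), a telescoping estimate of the kind used for incremental proximal methods~\cite{bertsekas}, and the passage to level sets~\cite{ce}. A different weakening of the hypothesis of Friedgut's theorem, in terms of moments of the sensitivity, is given in~\cite{eklm}.
\end{remark}

The paper is structured as follows. Section~\ref{sec:background} collects notation and the results that we quote. In Section~\ref{sec:killed} we approximate $f$ by a real-valued function whose derivatives are controlled partly in $L^1$ and partly in $L^2$. In Section~\ref{sec:poincare} we show how to remove the $L^2$ part. Theorem~\ref{thm:main} and Corollary~\ref{cor:structure} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:kkl} and~\ref{thm:whp} in Section~\ref{sec:transitive}. Section~\ref{sec:examples} contains the examples.

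\section{Background and notation}\label{sec:background}

Fix $n$ and $p$, and put $v\coloneqq p(1-p)$. Expectations, inner products and norms of functions on $\{0,1\}^n$ are taken with respect to $\pi$, and $\|\cdot\|\coloneqq\|\cdot\|_2$. We write $P_x$ and $\E_x$ for the process started at $x$. The letters $C$ and $c$ denote positive absolute constants, which may change between occurrences, except in the proof of Theorem~\ref{thm:whp}, where $c$ is the constant in that theorem.

Let $q(x,y)$ be the rate at which the process jumps from $x$ to $y\neq x$, and let $q(x,x)\coloneqq0$. Thus a bit equal to $0$ flips at rate $p$, a bit equal to $1$ flips at rate $1-p$, and $\pi(x)q(x,y)$ is symmetric in $x$ and $y$. For $u\colon\{0,1\}^n\to\mathbb R$, let
\[
D_iu(x)\coloneqq u(x^{i\mapsto1})-u(x^{i\mapsto0}),
\]
where $x^{i\mapsto a}$ is $x$ with its $i$th bit set to $a$. If $\psi(x,y)$ is symmetric, then
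\begin{equation}\label{eq:edges}
\sum_{x,y}\pi(x)q(x,y)\psi(x,y)=2v\sum_{i=1}^n\sum_x\pi(x)\psi(x^{i\mapsto0},x^{i\mapsto1}).
\end{equation}
For Boolean $f$ we have $I_i(f)=2v\,\E|D_if|\le1/2$. Define
\[
Lu(x)\coloneqq\sum_yq(x,y)\bigl(u(x)-u(y)\bigr),\qquad T_t\coloneqq e^{-tL},\qquad \cE(u)\coloneqq\langle u,Lu\rangle=v\sum_i\|D_iu\|^2,
\]
so that $T_tu(x)=\E_x[u(X_t)]$. The functions $\chi_S(x)\coloneqq\prod_{i\in S}(x(i)-p)/\sqrt v$, $S\subseteq[n]$, form an orthonormal basis with $L\chi_S=|S|\chi_S$; see \cite[Section~8.4]{od}. It follows that $D_iT_t=e^{-t}T_tD_i$. It also follows that, for Boolean $f$,
\[
P(C_f\ge1)\ge P\bigl(f(X_0)\ne f(X_1)\bigr)=2\langle f,f-T_1f\rangle\ge2(1-e^{-1})\Var f\ge\Var f.
\]
Since $\min(\E f,1-\E f)\le2\Var f$, there is thus a constant Boolean function $g$ with
\begin{equation}\label{eq:constant}
d(f,g)\le2P(C_f\ge1).
\end{equation}

We now state the results that we quote. None of them is needed for Theorem~\ref{thm:main}. The first is Talagrand's inequality \cite[Theorem~1.5]{tal}, which for Boolean $g$ gives
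\begin{equation}\label{eq:talagrand}
\Var g\le C\log(1/b)\sum_{i\colon I_i(g)>0}\frac{I_i(g)}{\log(1/I_i(g))}.
\end{equation}

The second is hypercontractivity. The log-Sobolev constant of our chain is $(1-2b)/\log((1-b)/b)$, interpreted as $1/2$ when $b=1/2$. This is at least $\gamma/4$, where $\gamma\coloneqq1/\log(1/b)$. By \cite[Theorems~3.5 and~A.2]{dsc} and duality, we therefore have
\begin{equation}\label{eq:hyper}
\|T_tu\|_{1+e^{\gamma t}}\le\|u\|_2\qquad\text{and}\qquad\|T_tu\|_2\le\|u\|_{1+e^{-\gamma t}},\qquad t\ge0.
\end{equation}
Note that $\gamma<2$ and $\gamma\log n=\kappa$.

The third result describes functions with small total influence. A \emph{positive decision list} is given by pairs $(S_1,a_1),\dots,(S_m,a_m)$ with $S_j\subseteq[n]$, $a_j\in\{0,1\}$ and $S_m=\emptyset$. Its value at $x$ is $a_j$, where $j$ is the first index such that $x$ equals $1$ on $S_j$. Its \emph{width} is $\max_j|S_j|$.

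\begin{theorem}\label{thm:quoted}
Let $K\ge1$ and $\eps\in(0,1)$, and let $g$ be a Boolean function with $I(g)\le K$.
\begin{enumerate}[(a)]
\item \textup{(\cite{friedgut}, \cite[Section~10.3]{od})} There is a Boolean function $g'$ which depends on at most $b^{-CK/\eps}$ bits and satisfies $d(g,g')\le\eps$.
\item \textup{(\cite[Theorem~1.3]{fm}, building on \cite{hatami,lm})} If $p\le1/2$, there is a positive decision list $g'$ of width at most $2^{CK/\eps}$ with $d(g,g')\le\eps$.
\end{enumerate}
\end{theorem}

\section{An approximation of \texorpdfstring{$f$}{f} using a killed random walk}\label{sec:killed}

In this section we fix a Boolean function $f$ and numbers $K\ge1$ and $\alpha\in(0,1]$. Let $\theta\coloneqq1-1/K$, let $\zeta$ be an independent exponential time with rate $\alpha$, and define, with $0^0=1$,
\begin{equation}\label{eq:wh}
w(x)\coloneqq\E_x\bigl[\theta^{C_f(0,\zeta]}\bigr],\qquad h\coloneqq\tfrac12+w^2\bigl(f-\tfrac12\bigr).
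\end{equation}
In words, $w(x)$ is the probability of surviving until time $\zeta$ if each change of $f$ kills the walk with probability $1/K$. Both $w$ and $h$ take values in $[0,1]$ and have all the symmetries of $f$. We measure the derivatives of $h$ in $L^1$ where $f$ changes, and in $L^2$ elsewhere, by setting
\[
\cJ\coloneqq2v\sum_i\E\bigl[|D_ih|\,\one(D_if\ne0)\bigr],\qquad
\cQ\coloneqq v\sum_i\E\bigl[(D_ih)^2\,\one(D_if=0)\bigr].
\]
The purpose of this section is to prove the following bound.

\begin{proposition}\label{prop:h}
We have $\alpha K\|f-h\|^2+\cJ+K\cQ\le(1+\alpha)\,\E[\min(C_f,K)]$.
\end{proposition}

The proof rests on an identity for $\E[1-w]$ and an upper bound for the same quantity.

\begin{lemma}\label{lem:identity}
We have
\[
\alpha\E[1-w]=\alpha\|1-w\|^2+\frac12\sum_{x,y}\pi(x)q(x,y)\Bigl(w(x)^2+w(y)^2-2\theta^{|f(x)-f(y)|}w(x)w(y)\Bigr).
\]
\end{lemma}

\begin{proof}
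Conditioning on what happens first, the time $\zeta$ or a jump, we get
\[
\alpha\bigl(1-w(x)\bigr)=\sum_yq(x,y)\bigl(w(x)-\theta^{|f(x)-f(y)|}w(y)\bigr).
\]
Multiply by $\pi(x)w(x)$ and sum over $x$. Since $\pi(x)q(x,y)$ is symmetric, this shows that the last term in the lemma equals $\alpha\E[w(1-w)]$. It remains to note that $(1-w)^2+w(1-w)=1-w$.
\end{proof}

\begin{lemma}\label{lem:survival}
We have $\alpha K\,\E[1-w]\le(1+\alpha)\,\E[\min(C_f,K)]$.
\end{lemma}

\begin{proof}
On the non-negative integers, the map $m\mapsto1-\theta^m$ is non-decreasing, subadditive and at most $\min(m,K)/K$. Hence, by stationarity,
\[
\E[1-w]\le\sum_{j\ge0}P(\zeta>j)\,\E\bigl[1-\theta^{C_f(j,j+1]}\bigr]\le\frac{\E[\min(C_f,K)]}{K(1-e^{-\alpha})}.
\]
The claim follows since $1-e^{-\alpha}\ge\alpha/(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
First, $|f-h|=(1-w^2)/2\le1-w$. Next, consider the bracket in Lemma~\ref{lem:identity}. If $f(x)=f(y)$, it equals $(w(x)-w(y))^2$. This is at least $(h(x)-h(y))^2$, because $|h(x)-h(y)|=|w(x)^2-w(y)^2|/2$. If $f(x)\ne f(y)$, the bracket is at least
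\[
(1-\theta)\bigl(w(x)^2+w(y)^2\bigr)=\frac2K|h(x)-h(y)|.
\]
By~\eqref{eq:edges}, we obtain $\alpha\E[1-w]\ge\alpha\|f-h\|^2+\cQ+\cJ/K$. Now apply Lemma~\ref{lem:survival}.
\end{proof}

\section{A Poincar\'e inequality for truncated derivatives}\label{sec:poincare}

This section is devoted to the next proposition. It says that all derivatives of a function can be shrunk by $\tau$ at once, at a cost in $L^2$ which is only linear in the large derivatives. For large $\tau$ it reduces to the Poincar\'e inequality $\Var h\le\cE(h)$.

\begin{proposition}\label{prop:poincare}
For every $h\colon\{0,1\}^n\to\mathbb R$ and $\tau>0$ there is $u\colon\{0,1\}^n\to\mathbb R$ such that
\[
\E|D_iu|\le\E\bigl[(|D_ih|-\tau)_+\bigr]\quad\text{for all }i\in[n],
\]
and
\[
\|h-u\|^2\le v\sum_i\E\Bigl[\min\bigl((D_ih)^2,\,2\tau|D_ih|\bigr)\Bigr].
\]
\end{proposition}

We will treat one bit at a time. Let $\cl(s)\coloneqq\max(-\tau,\min(s,\tau))$, and define
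\[
\Theta_iu(x)\coloneqq u(x)-\bigl(x(i)-p\bigr)\cl\bigl(D_iu(x)\bigr).
\]
Then $D_i\Theta_iu=D_iu-\cl(D_iu)$. This has absolute value $(|D_iu|-\tau)_+$ and, when non-zero, the same sign as $D_iu$. The following lemma shows that $\Theta_i$ does no harm in the other directions.

\begin{lemma}\label{lem:contraction}
If $j\ne i$ and $\Phi\colon\mathbb R\to\mathbb R$ is convex, then $\E[\Phi(D_j\Theta_iu)]\le\E[\Phi(D_ju)]$.
\end{lemma}

\begin{proof}
Since $\cl$ is non-decreasing and $1$-Lipschitz, we can write $D_j\cl(D_iu)=\lambda\,D_iD_ju$, where $\lambda\colon\{0,1\}^n\to[0,1]$ depends on neither $x(i)$ nor $x(j)$. Let $E_i$ denote averaging over the $i$th bit. For every function $F$ we have $(x(i)-p)D_iF=F-E_iF$, and hence
\[
D_j\Theta_iu=D_ju-\lambda\,(x(i)-p)D_iD_ju=(1-\lambda)D_ju+\lambda E_iD_ju.
\]
By convexity, $\Phi(D_j\Theta_iu)\le(1-\lambda)\Phi(D_ju)+\lambda E_i\Phi(D_ju)$. Since $\lambda$ does not depend on $x(i)$, the right-hand side has expectation $\E[\Phi(D_ju)]$.
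\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
Let $u_0\coloneqq h$, $u_i\coloneqq\Theta_iu_{i-1}$ and $u\coloneqq u_n$. Apply Lemma~\ref{lem:contraction} with $\Phi(s)=|s|$ to the steps after the $i$th, and with $\Phi(s)=(|s|-\tau)_+$ to the steps before it. This gives
\[
\E|D_iu|\le\E|D_iu_i|=\E\bigl[(|D_iu_{i-1}|-\tau)_+\bigr]\le\E\bigl[(|D_ih|-\tau)_+\bigr].
\]

For the second claim, let $z_i\coloneqq\cl(D_iu_{i-1})$ and $e_i\coloneqq u_{i-1}-u_i=(x(i)-p)z_i$. As $z_i$ does not depend on $x(i)$, we have $\langle F,e_i\rangle=v\,\E[z_iD_iF]$ for every $F$. Using that $z_iD_iu_i\ge0$, we find
\begin{align*}
\|h-u_i\|^2-\|h-u_{i-1}\|^2&=2\langle h-u_i,e_i\rangle-\|e_i\|^2\\
&=v\,\E\bigl[2z_iD_ih-2z_iD_iu_i-z_i^2\bigr]\le v\,\E\bigl[2z_iD_ih-z_i^2\bigr].
\end{align*}
If $|z|\le\tau$, then $2zs-z^2\le\min(s^2,2\tau|s|)$ for all $s\in\mathbb R$. Summing over $i$ finishes the proof.
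\end{proof}

\section{Proof of the main result}\label{sec:main}

We will deduce Theorem~\ref{thm:main} from the following proposition, which is also used in Section~\ref{sec:transitive}.

\begin{proposition}\label{prop:main}
Let $f$ be a Boolean function, let $K>0$ and $\eps\in(0,1]$, and put $\beta\coloneqq(\eps/6)^3K$. Then there is a Boolean function $g$ with
\begin{equation}\label{eq:main}
I(g)+\beta\,d(f,g)\le(1+\eps)\,\E[\min(C_f,K)].
\end{equation}
Moreover, $g$ has all the symmetries of $f$, is increasing if $f$ is, and satisfies $I_i(g)\le\beta I_i(f)$ for all $i\in[n]$.
\end{proposition}

We split the proof into two lemmas. The first gives~\eqref{eq:main}, and the second gives the remaining properties.

\begin{lemma}\label{lem:exists}
In the setting of Proposition~\ref{prop:main}, some Boolean function $g$ satisfies~\eqref{eq:main}.
\end{lemma}

\begin{proof}
Put $M\coloneqq\E[\min(C_f,K)]$. If $K<1$, then $M=KP(C_f\ge1)$, and the constant function in~\eqref{eq:constant} will do.

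Assume that $K\ge1$, and let $\alpha\coloneqq\eps/6$. Take $h$ as in~\eqref{eq:wh}, and let $u$ be given by Proposition~\ref{prop:poincare} with $\tau=1/(2K)$. We bound $(|D_ih|-\tau)_+$ by $|D_ih|$ where $D_if\ne0$, and by $(D_ih)^2/(4\tau)$ elsewhere. By Proposition~\ref{prop:h},
\begin{equation}\label{eq:u1}
2v\sum_i\E|D_iu|\le\cJ+K\cQ\le(1+\alpha)M.
\end{equation}
Splitting in the same way, we get $\|h-u\|^2\le\tau\cJ+\cQ\le(\cJ+K\cQ)/K$. Consequently,
\begin{equation}\label{eq:u2}
\|f-u\|^2\le2\|f-h\|^2+2\|h-u\|^2\le\frac{2}{\alpha K}\bigl(\alpha K\|f-h\|^2+\cJ+K\cQ\bigr)\le\frac{4M}{\alpha K}.
\end{equation}

For $t\in[\alpha,1-\alpha]$, let $g_t\coloneqq\one(u>t)$. At each point of $\{0,1\}^n$ we have
\[
\int_\alpha^{1-\alpha}|D_ig_t|\,dt\le|D_iu|\qquad\text{and}\qquad
\int_\alpha^{1-\alpha}|f-g_t|\,dt\le(|f-u|-\alpha)_+\le\frac{(f-u)^2}{4\alpha}.
\]
Since $\beta=\alpha^3K$, it follows from~\eqref{eq:u1} and~\eqref{eq:u2} that
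\[
\int_\alpha^{1-\alpha}\bigl(I(g_t)+\beta\,d(f,g_t)\bigr)\,dt\le(1+2\alpha)M.
\]
As $(1+2\alpha)/(1-2\alpha)\le1+\eps$, some $g_t$ satisfies~\eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:minimiser}
Let $f$ be a Boolean function and let $\beta>0$. Among the Boolean functions which minimise $F(g)\coloneqq I(g)+\beta\,d(f,g)$, there is one that has all the symmetries of $f$. Every minimiser $g$ satisfies $I_i(g)\le\beta I_i(f)$ for all $i$, and is increasing if $f$ is.
\end{lemma}

\begin{proof}
Checking one edge of the hypercube at a time, we see that
\begin{equation}\label{eq:submodular}
I(g\wedge g')+I(g\vee g')\le I(g)+I(g')
\end{equation}
for all Boolean $g$ and $g'$. Since $d(f,g)=\E[f+(1-2f)g]$ is affine in $g$, the same inequality holds for $F$. Hence the minimum of two minimisers is a minimiser, so there is a pointwise smallest minimiser. Being unique, it is preserved by every symmetry of $f$.

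Now let $g$ be any minimiser, and fix $i$. For $a\in\{0,1\}$, let $f_a$ and $g_a$ be the functions of the other $n-1$ bits obtained by setting $x(i)=a$. With $F_a(\cdot)\coloneqq I(\cdot)+\beta\,d(f_a,\cdot)$, we have
\[
F(g)=(1-p)F_0(g_0)+pF_1(g_1)+2v\,P(g_0\ne g_1).
\]
Let $U\coloneqq\{g_0>g_1\}$. Replacing $g_0$ by $g_0\wedge g_1$ lowers $P(g_0\ne g_1)$ by $P(U)$, and so does replacing $g_1$ by $g_0\vee g_1$. Neither change can lower $F$, and thus
\[
F_0(g_0\wedge g_1)-F_0(g_0)\ge2p\,P(U),\qquad F_1(g_0\vee g_1)-F_1(g_1)\ge2(1-p)P(U).
\]
Adding these inequalities and using~\eqref{eq:submodular}, we obtain
\[
2P(U)\le\beta\,\E\bigl[\one_U\bigl((2f_0-1)+(1-2f_1)\bigr)\bigr]\le2\beta\,P(f_0>f_1).
\]
In other words, $P(D_ig=-1)\le\beta P(D_if=-1)$. In particular, $g$ is increasing if $f$ is. Exchanging the roles of $a=0$ and $a=1$ gives $P(D_ig=1)\le\beta P(D_if=1)$, and hence $I_i(g)\le\beta I_i(f)$.
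\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:exists}, the symmetric minimiser from Lemma~\ref{lem:minimiser} satisfies~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\coloneqq\E[C_f\one(C_f\le k)]$ and $\rho\coloneqq P(C_f>k)$. If $\rho=0$, take $g=f$. If $m=0$, then $P(C_f\ge1)=\rho$, and we take the constant function in~\eqref{eq:constant}.

In the remaining case, apply Proposition~\ref{prop:main} with $\eps'\coloneqq\eps/3$ in place of $\eps$ and with $K\coloneqq\eps'm/\rho$. Since $\E[\min(C_f,K)]\le m+K\rho=(1+\eps')m$, we get
\[
I(g)+\frac{(\eps')^4m}{216\rho}\,d(f,g)\le(1+\eps')^2m\le(1+\eps)m.
\]
Both of the required bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Sequences with bounded total influence are tame, so (ii) implies (i). For the converse, it is enough to approximate a tame sequence $(f_n)$. Theorem~\ref{thm:main} with $\eps=1$ gives $(g_n)$ with $I(g_n)\le2k$ and $d(f_n,g_n)\le C\sup_mP(C_{f_m}>k)$, and the last quantity tends to zero as $k\to\infty$.

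By Theorem~\ref{thm:quoted}, (ii) implies the two further statements. Conversely, a function of $m$ bits has total influence at most $m/2$. If $g$ is a positive decision list of width $m$, then for each $x$ there are at most $m$ indices $i$ with $x(i)=1$ and $D_ig(x)\ne0$, since any such $i$ lies in the first set $S_j$ on which $x$ equals $1$. Hence $I(g)=2(1-p)\sum_iP(X_0(i)=1,\,D_ig(X_0)\ne0)\le2m$.
\end{proof}

\section{Transitive and regular functions}\label{sec:transitive}

We first prove a more general version of Theorem~\ref{thm:kkl}.

\begin{lemma}\label{lem:kkl}
Let $\delta\in(0,1/2]$ and $K\coloneqq\log(1/\delta)/\log(1/b)$. Assume either that $\max_iI_i(f)\le\delta$, or that $f$ is transitive and $\delta=1/n$. Then $P(C_f>cK\Var f)\ge c\Var f$.
\end{lemma}

\begin{proof}
Let $g$ be given by Proposition~\ref{prop:main} with $\eps=1$. In the first case, $I_i(g)\le K\delta$. In the second case $g$ is transitive, so $I_i(g)=I(g)/n\le2K\delta$. Since $K\le\log_2(1/\delta)$ and $I_i(g)\le1/2$, in both cases we have $\log(1/I_i(g))\ge c\log(1/\delta)$. Thus $K\Var g\le CI(g)$ by~\eqref{eq:talagrand}. Using that $\Var f\le\Var g+d(f,g)$, we obtain, for every $t\ge0$,
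\[
K\Var f\le CI(g)+K\,d(f,g)\le C_0\,\E[\min(C_f,K)]\le C_0\bigl(t+KP(C_f>t)\bigr),
\]
where $C_0$ is an absolute constant. Now take $t=K\Var f/(2C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kkl}]
For transitive $f$, this is Lemma~\ref{lem:kkl}. If $f$ is increasing, then $I_i(f)=2\sqrt v\,\langle f,\chi_{\{i\}}\rangle$, and hence $\sum_iI_i(f)^2\le\Var f\le1/4$. If $f$ is also regular, we can therefore apply Lemma~\ref{lem:kkl} with $\delta=1/(2\sqrt n)$, for which $K\ge\kappa/2$.
\end{proof}

\begin{remark}
Suppose that all Boolean functions $g$ which are invariant under a given permutation group satisfy $I(g)\ge K\Var g$. The last display in the proof of Lemma~\ref{lem:kkl} then shows that all such functions also satisfy $P(C_g>cK\Var g)\ge c\Var g$. This applies, for example, to the bounds of Bourgain and Kalai~\cite{bk} for graph properties.
\end{remark}

We now turn to Theorem~\ref{thm:whp}. The idea is that a path with few changes of $f$ avoids the set where $w$ is small. If $f(X_0)\ne f(X_1)$, then $h$ must make a large jump along such a path, and we show that on a suitable time scale this is unlikely.

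For the rest of this section, let $f$ be transitive, let $\ell$ be a large integer, and put $k\coloneqq4^{-\ell}\kappa$. We assume that $k\ge1$, and define $w$, $h$, $\cJ$ and $\cQ$ as in Section~\ref{sec:killed} with $K=2k$ and $\alpha=1$. By Proposition~\ref{prop:h}, we have $\cJ\le4k$ and $\cQ\le2$. Note that $4^\ell\le\kappa\le\log_2n$ and $v\ge n^{-1/\kappa}/2$. Hence, if $\ell$ exceeds an absolute constant, which we assume, then
\begin{equation}\label{eq:large}
\frac{\max(2k,68)}{vn}\le n^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:avoid}
For all $\eta>0$ and all integers $N\ge1$,
\[
P\bigl(C_f\le k\text{ and }w(X_{j/N})\le\eta\text{ for some }j\in\{0,\dots,N\}\bigr)\le12\eta.
\]
\end{lemma}

\begin{proof}
Since $\theta^k\ge1/2$ and $P(\zeta\le1/2)\ge1/3$, we have $P_x(C_f(0,1/2]\le k)\le6w(x)$ for all $x$. By the Markov property at the first time $j/N\le1/2$ with $w(X_{j/N})\le\eta$, the indices $j\le N/2$ contribute at most $6\eta$. By time reversal, so do the indices $j\ge N/2$.
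\end{proof}

The next lemma finds a time scale on which $h$ is close to a smooth function. Its first step follows the semigroup proof of Talagrand's inequality in~\cite{cel}.

\begin{lemma}\label{lem:scale}
There is $t\in[2^{-\ell},1/2]$ such that $\cE(T_{t/2}h)\le68$ and $\|h-T_th\|^2\le136\,t/\ell$.
\end{lemma}

\begin{proof}
Write $D_ih=y_i+z_i$, where $y_i\coloneqq\one(D_if\ne0)D_ih$. Then $|y_i|\le1$. By transitivity and~\eqref{eq:large}, we have $\E|y_i|=\cJ/(2vn)\le n^{-1/2}$. Let $r\in(0,1]$. Since $2/(1+e^{-\gamma r/2})=1+\tanh(\gamma r/4)\ge1+\gamma r/8$, it follows from~\eqref{eq:hyper} that
\[
\|T_{r/2}y_i\|^2\le\bigl(\E|y_i|\bigr)^{1+\gamma r/8}\le e^{-\kappa r/16}\,\E|y_i|.
\]
Consequently,
\[
\cE(T_{r/2}h)\le2v\sum_i\bigl(\|z_i\|^2+\|T_{r/2}y_i\|^2\bigr)\le2\cQ+\cJ e^{-\kappa r/16}\le4+4ke^{-\kappa r/16}.
\]
Define
\[
\Psi(t)\coloneqq\frac1t\langle h,h-T_th\rangle=\frac1t\int_0^t\cE(T_{r/2}h)\,dr.
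\]
The integrand is non-increasing in $r$. Hence, for all $t\in[4^{-\ell},1]$,
\[
0\le\cE(T_{t/2}h)\le\Psi(t)\le4+\frac{64k}{\kappa t}\le68.
\]
Finally, $\Psi(t)-\Psi(2t)=\|h-T_th\|^2/(2t)$. The sum of these differences over $t=2^{-1},\dots,2^{-\ell}$ is at most $68$, so one of them is at most $68/\ell$.
\end{proof}

We next bound the increments of the smoothed function. A fourth moment bound on the jumps of a low-degree projection, obtained from hypercontractivity and transitivity, also appears in~\cite{long}.

\begin{lemma}\label{lem:fourth}
Let $t$ be as in Lemma~\ref{lem:scale}, and let $H\coloneqq T_th$. Then, for all $s>0$,
\[
\phi(s)\coloneqq\E\bigl[(H(X_s)-H(X_0))^4\bigr]\le Cs\bigl(e^{-2^\ell/8}+s/t\bigr).
\]
\end{lemma}

\begin{proof}
Since $\phi(0)=0$, it suffices to show that $\phi'(0)\le Ce^{-2^\ell/8}$ and $|\phi''|\le C/t$.

Let $r\coloneqq2+\gamma t/2$, so that $r\le\min(4,1+e^{\gamma t/2})$. By transitivity and~\eqref{eq:large}, we have $\|D_iT_{t/2}h\|^2=\cE(T_{t/2}h)/(vn)\le n^{-1/2}$. Using $|D_iH|\le1$ and~\eqref{eq:hyper}, we get
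\[
\E\bigl[(D_iH)^4\bigr]\le\|D_iH\|_r^r\le\|D_iT_{t/2}h\|^r\le e^{-\kappa t/8}\|D_iT_{t/2}h\|^2.
\]
As $\kappa t\ge2^\ell$, it follows from~\eqref{eq:edges} that $\phi'(0)=2v\sum_i\E[(D_iH)^4]\le136\,e^{-2^\ell/8}$.

To bound $\phi''$, let $\Gamma(x)\coloneqq\sum_yq(x,y)(H(y)-H(x))^2$. Fix $x$, and let $q_i$ be the flip rate of the $i$th bit at $x$. Under $P_x$, the bits of $X_t$ are independent, and the $i$th one differs from $x(i)$ with probability $a_i\coloneqq(1-e^{-t})q_i\le1-e^{-t}$. Bessel's inequality for the first-level Fourier coefficients of $h$ under this product measure gives
\[
\sum_ia_i(1-a_i)\bigl(T_tD_ih(x)\bigr)^2\le1.
\]
Therefore
\[
\Gamma(x)=e^{-2t}\sum_iq_i\bigl(T_tD_ih(x)\bigr)^2\le\frac1{e^t-1}\le\frac1t.
\]
Since $\E\Gamma=2\cE(H)\le136$, we get $\|\Gamma\|^2\le136/t$. Also, $\|LH\|^2\le\cE(T_{t/2}h)/t\le68/t$, because $je^{-tj}\le1/t$ for all $j\ge0$. As $0\le H\le1$, Taylor's formula gives $|L(H^m)|\le3|LH|+3\Gamma$ for $m=2,3$. Thus $\|L(H^m)\|^2\le C/t$ for $m=1,2,3$. By reversibility,
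\[
\phi(s)=2\E[H^4]-8\langle H^3,T_sH\rangle+6\langle H^2,T_s(H^2)\rangle,
\]
and hence
\[
|\phi''(s)|=\bigl|-8\langle L(H^3),T_sLH\rangle+6\langle L(H^2),T_sL(H^2)\rangle\bigr|\le C/t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
We take $c=4^{-\ell}$, with $\ell$ to be chosen in terms of $\eps$. If $k=c\kappa<1$, then the event in the theorem is empty, so we may assume that $k\ge1$. Let $t$ and $H$ be as above, and put $\eta\coloneqq\eps/24$ and $N\coloneqq\lceil\sqrt\ell/t\rceil$.

Suppose that $f(X_0)\ne f(X_1)$ and that $w(X_{j/N})>\eta$ for all $j\in\{0,\dots,N\}$. Then $f$ takes different values at two consecutive times $j/N$ and $(j+1)/N$. By~\eqref{eq:wh}, the values of $h$ at these times differ by more than $\eta^2$. So either the values of $H$ differ by more than $\eta^2/3$, or $|h-H|>\eta^2/3$ at one of the two times. By stationarity, Markov's inequality, and Lemmas~\ref{lem:scale} and~\ref{lem:fourth}, the probability that this happens for some $j$ is at most
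\[
81\eta^{-8}N\phi(1/N)+18\eta^{-4}N\|h-H\|^2\le C\bigl(\eta^{-8}+\eta^{-4}\bigr)\ell^{-1/2}.
\]
For large $\ell$, this is at most $\eps/2$. Lemma~\ref{lem:avoid} bounds the probability of the remaining part of the event by $12\eta=\eps/2$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we show that our results cannot be improved in several directions. We write $\textsc{Tribes}_{r,m}$ for the function of $m$ disjoint blocks of $r$ bits which equals $1$ if and only if some block consists of ones. It is transitive and increasing, and $I(\textsc{Tribes}_{r,m})\le2rmp^r$.

\begin{example}[The order $\kappa$ is optimal]
Let $p\le1/2$, $r\ge1$, $m=\lceil p^{-r}\rceil$ and $f=\textsc{Tribes}_{r,m}$. Then $P(f=0)=(1-p^r)^m\in[1/16,1/e]$ and $\E[C_f]\le4r\le4\kappa$. Hence $P(C_f>A\kappa)\le4/A$ for every $A>0$, although $\Var f$ and $P(f(X_0)\ne f(X_1))$ are bounded away from zero. For $p>1/2$, exchange the roles of $0$ and $1$.
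\end{example}

\begin{example}[The bounds in Theorem~\ref{thm:main}]
If $n=1$ and $f(x)=x(1)$, then for large $k$ the first bound forces $g=f$. Since $I(f)>\E[C_f\one(C_f\le k)]$, the factor $1+\eps$ cannot be replaced by $1$.

Next, fix $p$ and $k$, and let $f$ be the product of $x(1)$ and the parity of the other $n-1$ bits. Then $P(C_f>k)\le2p$. If $I(g)\le2k$, then for every $s>0$, as $n\to\infty$,
\[
2d(f,g)+2ks\ge P\bigl(f(X_0)\ne f(X_s)\bigr)\ge pe^{-s}/2-o(1).
\]
Hence $d(f,g)\ge p/4-o(1)$, so the linear dependence on $P(C_f>k)$ is optimal for every $k$.
\end{example}

\begin{example}[Short excursions]\label{ex:short}
Let $p=1/2$ and $a_r\coloneqq\textsc{Tribes}_{r,\lceil2^r/r\rceil}$. Then $I(a_r)\le2$ and $P(a_r=1)\le2/r$. Let $Z$ be the time in $[0,1]$ during which a given block consists of ones. We have $\E Z=2^{-r}$ and
\[
\E[Z^2]\le2^{1-r}\int_0^1\Bigl(\frac{1+e^{-t}}2\Bigr)^rdt\le2^{1-r}\int_0^1e^{-rt/4}\,dt\le\frac{8\cdot2^{-r}}r.
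\]
Thus $P(Z>0)\ge r2^{-r}/8$, and $a_r$ takes the value $1$ during $[0,1]$ with probability at least $1-e^{-1/8}>1/9$. It follows that $P(1\le C_{a_r}\le k)\ge1/9-2/r-2/k$. Hence the event $f(X_0)\ne f(X_1)$ in Theorem~\ref{thm:whp} cannot be replaced by $C_f\ge1$.
\end{example}

\begin{example}[No approximation along the whole path]
Let $p=1/2$, and let $a_r$ be as in Example~\ref{ex:short}, with $n_r$ input bits. The majority function $\textsc{Maj}_m$ is asymptotically independent of any fixed number of bits. By Theorem~\ref{thm:quoted}(a), we can therefore choose increasing odd $m_r$ so that every Boolean function of $m_r$ bits with total influence at most $r2^{n_r}$ is at distance at least $1/3$ from $\textsc{Maj}_{m_r}$. Let
\[
f_r(x,y)\coloneqq a_r(x)\,\textsc{Maj}_{m_r}(y).
\]

This sequence is tame. Indeed, fix $k\ge1$ and $s>0$. With probability at least $1-2/k-2/(rs)$, we have $C_{a_r}\le k$, and the times at which $a_r=1$ form at most $k+1$ intervals, each of length at most $s$. These intervals are independent of the $y$-bits. The normalised sum of the $y$-bits converges to a stationary Ornstein--Uhlenbeck process (see~\cite{js}). Hence the probability that $\textsc{Maj}_{m_r}$ changes in a given interval of length $s$ tends to zero as first $r\to\infty$ and then $s\to0$. This shows that $\limsup_rP(C_{f_r}>k)\le2/k$.

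Now let $\sup_rI(g_r)<\infty$. For large $r$, we have $I(g_r(x,\cdot))\le r2^{n_r}$ for every $x$. At the first time at which $a_r=1$, the $y$-bits are uniform and independent of the $x$-process. Thus, for large $r$,
\[
P\bigl(f_r(X_t)\ne g_r(X_t)\text{ for some }t\in[0,1]\bigr)\ge\tfrac19\cdot\tfrac13.
\]
\end{example}

\end{document}
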